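\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\lo}{\underline z}
\newcommand{\hi}{\overline z}

\begin{document}
\title{Global Convergence to Cooperation in the Centipede Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under the best experienced payoff dynamic, an agent tries each strategy once and adopts the one that paid most. Sandholm, Izquierdo and Izquierdo (2019) found that in the centipede game this dynamic leads to a cooperative state from every initial condition other than the backward induction state. They proved this for three decision nodes and supported it numerically for longer games. We prove it for every length. When ties are broken at random, we show that no initial condition is exceptional. The proof adapts the self-justified sets of Esponda and Pouzo (2025): the long-run range of play must reproduce itself, and away from backward induction only a single point can do so. The same state is reached when agents test their strategies against selected samples of past play.
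\end{abstract}

\tableofcontents

\section{Introduction}

Backward induction predicts that the centipede game of \citet{rosenthal} ends at the first move, while experimental subjects typically continue for much of the game \citep{mp}. One explanation is that players do not reason about the game at all. They try out their strategies and keep whichever did best. A population of such agents has a cooperative steady state. For that steady state to explain anything, however, the population must reach it.

In the model of \citet[henceforth SII]{sii19}, there is a large population for each role. A revising agent plays each of her strategies once, each time against a newly drawn opponent, and adopts the strategy with the highest realized payoff. Ties are resolved in favor of stopping earlier. The resulting differential equation is the \emph{best experienced payoff} (BEP) dynamic. SII prove that the backward induction state is repelling in every centipede with $d\geq3$ decision nodes. Using exact computer algebra, they show for $d\leq6$ that there is exactly one other rest point and that it is locally stable. For $d=3$ they show that it attracts every state other than the backward induction state. For longer games this last property, which is their central finding, rests on numerical evidence. To our knowledge, it has remained unproved for every $d\geq4$, and uniqueness and local stability have remained unproved for every $d\geq7$. Both the dimension of the system and the degree of its polynomials grow with $d$, so exact computation cannot settle the question.

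We prove all three properties for every $d\geq3$. The dynamic has exactly one rest point besides the backward induction state. That rest point is interior and stable, and every other initial condition converges to it. The asymptotic rate of convergence is exponential, with a lower bound that does not depend on $d$. If ties are broken uniformly at random with any positive probability, convergence holds from every initial condition. In particular, the game has a unique sampling equilibrium in the sense of \citet{or}, and it is globally stable under the dynamic of \citet{sethi}. We also prove that the cooperative state, viewed from the end of the game, has a limit as $d\to\infty$. SII observed this numerically.

The approach comes from \citet[henceforth EP]{ep}, who study Bayesian learning with misspecified models. Instead of solving a dynamic, EP ask what its limit set must look like. They show that the limit set is \emph{self-justified}, meaning that whatever persists is a response to data produced within the set. If only a singleton passes this test, the dynamic converges. Our agents have neither models nor beliefs, but the same reasoning applies. It suits the centipede because it turns the problem into inequalities between the highest and lowest long-run shares of each group of strategies. Three of these inequalities, concerning the last three nodes, form a closed loop that does not involve $d$. They confine the limit set to a small box, on which the choice map is a contraction. Every numerical step can be checked by hand.

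Because the argument makes little use of the law of motion, it covers other processes as well. Generations may replace one another, or agents may test their strategies against selected records of earlier play. The limit is the same in each case.

The testing procedure is due to \citet{or}, who also applied it to the centipede, and its dynamic version is due to \citet{sethi}. Later work studies the stability of strict equilibria \citep{sii20,ahm} and of sets of strategies \citep{ii}. Iterating upper and lower bounds on long-run behavior is an old technique. It appears in \citet{mr90,mr91} for adaptive learning, in \citet{hks} and \citet{fii} for misspecified learning, and in \citet{ess} for differential equations with negative feedback. Our definition of self-justification and the proof of Theorem~\ref{thm:limit} are adapted from EP. The new contribution is the characterization in Theorem~\ref{thm:char} and the convergence results that follow from it.

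\section{Solution Concept}

We first describe the game and the choices of a testing agent. We then define self-justified sets of population states and characterize them.

\subsection{Primitives}

There are $d\geq3$ decision nodes. Player 1 moves at the odd nodes and player 2 at the even nodes. The mover either stops the game or continues. Payoffs start at zero, and each decision to continue costs the mover $1$ and gives the opponent $3$. The game ends at the first stop, or after node $d$. A strategy names the first node at which the player stops, or says that she never stops.

We count from the end of the game. Stopping at node $k$ has \emph{rank} $d+2-k$. Never stopping has rank $0$ for the owner of node $d$ and rank $1$ for her opponent. Thus one role, $E$, has the even ranks in $\{0,\dots,d+1\}$, and the other, $O$, has the odd ranks. A higher rank means an earlier stop. A player who uses rank $r$ against rank $s$ has \emph{loss}
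\[
\ell(r,s)=\begin{cases} r & \text{if } r>s,\\ s+2 & \text{if } r<s.\end{cases}
\]
Her payoff is $d+1-\ell(r,s)$ if she is player 1 and $d+3-\ell(r,s)$ if she is player 2.

Each role is played by a unit mass of agents. Let $z_r$ be the share of agents with rank at least $r$, in the population that owns rank $r$. We set $z_0=z_1=1$, and $z_r=0$ for $r>d+1$. The state space is
\[
Z=\{(z_2,\dots,z_{d+1}) : 1\geq z_2\geq z_4\geq\dots\geq0,\ \ 1\geq z_3\geq z_5\geq\dots\geq0\},
\]
which is the usual product of simplices in cumulative coordinates. We write $z^E$ and $z^O$ for the even and odd coordinates. A state is \emph{interior} if every strategy has a positive share. The \emph{backward induction state} is $z^\dagger=(1,\dots,1)$.

\subsection{Testing and Choice}

A revising agent tests each of her strategies against an independent draw from the opposing population and adopts a strategy with the smallest realized loss. With probability $1-\theta$ she breaks ties in favor of the highest rank, and with probability $\theta$ she breaks them uniformly. The parameter $\theta\in[0,1]$ is fixed. The rule of SII is $\theta=0$, and that of \citet{or} is $\theta=1$.

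Let $f_r(z)$ be the probability that an agent of the population owning rank $r$ adopts a rank of at least $r$. This defines a map $f=(f^E,f^O):Z\to Z$. Whenever $r\in\{2,\dots,d+1\}$ is fixed, we use the shorthand
\[
n=\lfloor r/2\rfloor,\qquad x_j=z_{r-1+2j}\quad(j\geq0).
\]
Thus $n$ is the number of the agent's strategies with rank below $r$, and $x_0\geq x_1\geq\cdots$ are coordinates of the opposing population.

\begin{lemma}[Choice probabilities]\label{lem:choice}
We have $f_r=(1-\theta)f_r^{\min}+\theta f_r^{\mathrm{unif}}$, where
\begin{align}
f_r^{\min}(z)&=x_0^n-\sum_{j\geq0}\bigl(x_j^n-x_{j+1}^n\bigr)\,x_{j+1}^{j+1},\label{eq:min}\\
f_r^{\mathrm{unif}}(z)&=x_0^n-\sum_{j\geq0}\frac{n}{n+j}\bigl(x_j^{n+j}-x_{j+1}^{n+j}\bigr)\,\tilde x_{j+1}.\label{eq:unif}
\end{align}
Here $\tilde x_{j+1}=1$ if $r-1+2j=d+1$, and $\tilde x_{j+1}=x_{j+1}$ otherwise.
\end{lemma}
\begin{proof}
See the Appendix.
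\end{proof}

Equation \eqref{eq:min} restates the choice probabilities of SII in our coordinates. It shows that $f(z^\dagger)=z^\dagger$ when $\theta=0$.

\subsection{Self-Justification}

For a compact set $S\subseteq Z$, let $\Delta S$ be the set of Borel probability measures on $S$, and define
\[
\Gamma(S)=\Bigl\{z\in Z:\ \text{for each } i\in\{E,O\} \text{ there is } \sigma^i\in\Delta S \text{ with } z^i=\int f^i\,d\sigma^i\Bigr\}.
\]
A state belongs to $\Gamma(S)$ if it could be made up of agents who ran their tests at states in $S$. The two populations need not have tested at the same states.

\begin{definition}
A nonempty compact set $S\subseteq Z$ is \emph{self-justified} if $S\subseteq\Gamma(S)$. It is \emph{regular} if $\max_{z\in S}z_3<1$.
\end{definition}

A singleton $\{z\}$ is self-justified exactly when $f(z)=z$. Regularity says that, at every state in the set, some agents in role $O$ never stop. It excludes the backward induction state.

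\begin{theorem}[Characterization of self-justified sets]\label{thm:char}
For every $d\geq3$ and $\theta\in[0,1]$, there is an interior state $z^*$ such that $\{z^*\}$ is the only regular self-justified set. If $\theta>0$, every self-justified set is regular.
\end{theorem}
\begin{proof}
See the Appendix.
\end{proof}

To see the main force, suppose that the smallest share of $O$-agents who never stop, over all states in $S$, is a small number $\eta>0$. An $E$-agent has two strategies of rank below $4$, and she adopts one of them if either is tested against such an opponent. So at every state in $S$, a share of at least about $2\eta$ of population $E$ has rank below $4$. An $O$-agent decides never to stop if that strategy is tested against one of these opponents while rank $3$ is tested against an earlier stopper. When earlier stoppers are not rare, this has probability at least about $2\eta$, so $\eta$ cannot have been the smallest share. Nothing in this loop depends on the length of the game.

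\section{Learning Foundations and Global Convergence}

We now show that self-justification restricts the limit set of a broad class of processes, and we combine this with Theorem~\ref{thm:char} to obtain convergence.

\subsection{Limit behavior and self-justification}

Let time be discrete or continuous. A measurable path $z(\cdot)$ in $Z$ is \emph{experience based} if, for each role $i$, there are probability measures $w_t^i$ on the dates in $[0,t]$ such that, as $t\to\infty$,
\[
w_t^i([0,T])\to0\ \text{ for every } T,\qquad\text{and}\qquad z^i(t)-\int f^i(z(\tau))\,w_t^i(d\tau)\to0 .
\]
The current state thus reflects past tests, and any fixed initial period eventually loses its influence. Let $L$ be the set of limit points of $z(t)$ as $t\to\infty$.

\begin{theorem}[Limit sets are self-justified]\label{thm:limit}
The limit set $L$ of an experience-based path is self-justified. Consequently, $z(t)\to z^*$ if $\theta>0$ or if $\limsup_t z_3(t)<1$.
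\end{theorem}
\begin{proof}
Since $Z$ is compact, $L$ is nonempty and compact, and the distance from $z(t)$ to $L$ tends to zero. Fix $z\in L$ and dates $t_k\to\infty$ with $z(t_k)\to z$. Let $\sigma_k^i$ be the image of $w_{t_k}^i$ under the map $\tau\mapsto z(\tau)$. Along a subsequence, $\sigma_k^i$ converges weakly to some $\sigma^i$ for both roles.

Any closed neighborhood $U$ of $L$ contains $z(\tau)$ for all large $\tau$. Hence $\sigma_k^i(U)\to1$, and $\sigma^i(U)=1$ by the Portmanteau theorem. It follows that $\sigma^i\in\Delta L$. Continuity of $f$ gives $z^i=\int f^i\,d\sigma^i$, so $z\in\Gamma(L)$. Under either condition in the statement, $L$ is regular, and Theorem~\ref{thm:char} gives $L=\{z^*\}$.
\end{proof}

\subsection{Best experienced payoff dynamics}

When agents revise at rate one, the state follows the BEP dynamic
\begin{equation}\label{eq:bep}
\dot z=f(z)-z .
\end{equation}
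The next theorem is our main result. Part (i) is the property that SII found numerically.

\begin{theorem}[Global stability]\label{thm:bep}
Let $d\geq3$.
\begin{enumerate}[label=(\roman*)]
\item If $\theta=0$, every solution of \eqref{eq:bep} with $z(0)\neq z^\dagger$ converges to $z^*$. In particular, $z^\dagger$ and $z^*$ are the only rest points.
\item If $\theta>0$, every solution of \eqref{eq:bep} converges to $z^*$.
\end{enumerate}
In both cases $z^*$ is Lyapunov stable, and each of these solutions satisfies $|z(t)-z^*|=O(e^{-t/100})$.
\end{theorem}
\begin{proof}
Solutions satisfy
\begin{equation}\label{eq:voc}
z(t)=e^{-t}z(0)+\int_0^te^{-(t-\tau)}f(z(\tau))\,d\tau .
\end{equation}
They are therefore experience based, with $w_t^i(d\tau)=e^{-(t-\tau)}d\tau+e^{-t}\delta_0(d\tau)$. Part (ii) follows from Theorem~\ref{thm:limit}. For the remaining claims, note that a closed convex set $K\subseteq Z$ with $f(K)\subseteq K$ is forward invariant. Indeed, the Euler steps $z\mapsto(1-h)z+hf(z)$ stay in $K$ and converge to the solution as $h\downarrow0$.

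Let $\theta=0$ and $z(0)\neq z^\dagger$. Lemma~\ref{lem:bounds}(ii) in the Appendix gives $f_r\geq z_{r-1}^n/(n+1)$. By \eqref{eq:voc} and induction on $r$, all coordinates of $z(t)$ are positive for $t>0$. For $r\in\{2,3\}$, equation \eqref{eq:min} shows that $f_r(z)=1$ forces $x_0=1$ and $(x_j-x_{j+1})x_{j+1}=0$ for all $j$. Each $x_j$ is then $0$ or $1$. So at a state with positive coordinates, $f_r(z)=1$ implies that all coordinates of the opposing population equal $1$.

Suppose that $z_3(1)=1$. By \eqref{eq:voc}, $f_3(z(\tau))=1$ on $[0,1]$, so all even coordinates equal $1$ on $(0,1]$. In particular $z_2(1)=1$, and the same argument shows that all odd coordinates equal $1$ on $(0,1]$. By continuity $z(0)=z^\dagger$, a contradiction. Hence $z_3(1)<1$. Since $f_4\leq z_3^2$, equation \eqref{eq:voc} also gives $z_4(1)<1$. Therefore $z(1)$ belongs to one of the sets $K_\varepsilon$ of Lemma~\ref{lem:closed}. That set is forward invariant, so $\limsup_tz_3(t)<1$, and Theorem~\ref{thm:limit} gives part (i).

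Finally, Step 3 of the proof of Theorem~\ref{thm:char} shows that $z^*$ strictly satisfies the inequalities defining the box $Q$ of Lemma~\ref{lem:contraction}. In the norm of that lemma, every sufficiently small closed ball in $Z$ around $z^*$ is therefore mapped into itself by $f$, and is forward invariant. This proves stability. For a solution starting in such a ball, \eqref{eq:voc} yields
\[
e^t\|z(t)-z^*\|\leq\|z(0)-z^*\|+0.99\int_0^te^\tau\|z(\tau)-z^*\|\,d\tau .
\]
Gronwall's inequality gives $\|z(t)-z^*\|\leq e^{-t/100}\|z(0)-z^*\|$. Every solution converging to $z^*$ eventually enters such a ball.
\end{proof}

\subsection{Selected samples}

The BEP dynamic assumes that agents test against the current population. We consider two alternatives, both in discrete time.

In the \emph{cohort process}, the cohort of date $t$ tests against opponents distributed according to $z(t)$, where for $t\geq1$
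\[
z^i(t)=w^i_{0,t}\,z^i(0)+\sum_{\tau=1}^{t}w^i_{\tau,t}\,f^i(z(\tau-1)).
\]
The weights are nonnegative, sum to one, and satisfy $w^i_{\tau,t}\to0$ for each fixed $\tau$. Examples include nonoverlapping generations, $z(t)=f(z(t-1))$, as well as lagged observation and uniform sampling from all earlier cohorts.

In the \emph{individual process}, one new agent arrives in each role at each date, and the date-$0$ agents use arbitrary strategies. For $t\geq1$, fix nonempty deterministic sets $H_t^i\subseteq\{0,\dots,t-1\}$, not necessarily nested. Let $z^i(t)$ describe the strategies of the role-$i$ agents with dates in $H_t^i$. Each date-$t$ agent tests against independent uniform draws from the sample of the other role. Following EP, we require $|H_t^i|/\log t\to\infty$.

\begin{theorem}[Convergence under selected samples]\label{thm:samples}
Let $d\geq3$.
\begin{enumerate}[label=(\roman*)]
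\item The cohort process converges to $z^*$ if $\theta>0$ or if $z(0)$ is interior.
\item The individual process converges to $z^*$ almost surely if $\theta>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The cohort process is experience based. An interior $z(0)$ lies in some set $K_\varepsilon$ of Lemma~\ref{lem:closed}. That set is a product of convex sets, one for each role, and $f$ maps it into itself. By induction it contains every $z(t)$. Part (i) now follows from Theorem~\ref{thm:limit}.

For (ii), fix a rank $r$ and its role $i$. For $\tau\geq1$, let $\xi_\tau$ be the indicator that the date-$\tau$ agent in role $i$ adopts a rank of at least $r$, minus $f_r(z(\tau))$. These are martingale differences bounded by one. For every $\eta>0$, the Azuma--Hoeffding inequality gives
\[
P\Bigl(\Bigl|\sum_{\tau\in H_t^i\setminus\{0\}}\xi_\tau\Bigr|>\eta|H_t^i|\Bigr)\leq2e^{-\eta^2|H_t^i|/2},
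\]
which is summable in $t$. By the Borel--Cantelli lemma, the path is almost surely experience based, with $w_t^i$ uniform on $H_t^i$. Theorem~\ref{thm:limit} applies.
\end{proof}

\section{Examples}

\subsection{Three decision nodes}

When $d=3$, Lemma~\ref{lem:choice} gives
\begin{equation}\label{eq:three}
f_2=1-z_3+z_3^2,\qquad f_3=z_2(1-z_4)+\bigl(1-\tfrac\theta2\bigr)z_4^2,\qquad f_4=z_3^2 .
\end{equation}
For $\theta=0$, a rest point with $z_3=y$ satisfies $y=1-y+y^3$, that is,
\[
(1-y)(1-y-y^2)=0 .
\]
The root $y=1$ is the backward induction state, and the root $y=(\sqrt5-1)/2$ is the cooperative state computed by SII. The same cubic drives the general proof, because the right-hand sides of \eqref{eq:three} with $\theta=0$ are upper bounds for $f_2$, $f_3$ and $f_4$ in a game of any length.

\subsection{Long games}

Write $z^*(d)$ for the cooperative state of the game of length $d$, extended by zeros to higher ranks. The value of $\theta$ is held fixed.

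\begin{proposition}[Cooperation and the length of the game]\label{prop:long}
Let $d\geq5$. At $z^*(d)$, play reaches node $d-3$ with probability greater than $0.99$. Moreover,
\[
\max_r\,\bigl|z_r^*(d+1)-z_r^*(d)\bigr|\leq1300\cdot200^{-\lfloor d/2\rfloor-1},
\]
so $z^*(d)$ converges as $d\to\infty$.
\end{proposition}
\begin{proof}
Let $z=z^*(d)$. By Step 3 of the proof of Theorem~\ref{thm:char}, $z_r<0.005$ for $r\geq6$. Play reaches node $d-3$ with probability $(1-z_6)(1-z_7)>0.99$.

Let $F$ be the choice map of the game of length $d+1$, and let $\eta=z_{d+1}^{\lfloor d/2\rfloor+1}$. Then $F_{d+2}(z)=\eta$. For $r\leq d+1$, the expressions for $F_r(z)$ and $f_r(z)$ differ only in the term of \eqref{eq:unif} with $r-1+2j=d+1$. That term has $n+j=\lfloor d/2\rfloor+1$, so it is at most $\eta$. Hence every coordinate of $F(z)-z$ is at most $\eta$ in absolute value.

Both $z$ and $z^*(d+1)$ lie in the box $Q$ of the longer game. In the norm of Lemma~\ref{lem:contraction},
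\[
\|z-z^*(d+1)\|\leq\eta/16+0.99\,\|z-z^*(d+1)\| .
\]
Each coordinate of $z-z^*(d+1)$ is therefore at most $201\cdot100\,\eta/16\leq1300\,\eta$ in absolute value. Finally, $z_{d+1}<1/200$.
\end{proof}

\section{Extensions and Related Concepts}

\subsection{Other payoffs and procedures}

With one trial per strategy, only the ordering of payoffs matters. All our results therefore hold whenever each player's payoff is a strictly decreasing function of her loss. This includes the doubling centipedes of \citet{mp}.

We do not treat agents who test only some of their strategies, or who break ties in favor of their current strategy. Nor do we treat several trials per strategy. In that case SII find cycles when the number of trials is large, so a general convergence theorem should not be expected.

\subsection{Self-justification and closure}

The sets $K_\varepsilon$ of Lemma~\ref{lem:closed} satisfy $\Gamma(K_\varepsilon)\subseteq K_\varepsilon$, so they are analogous to the curb sets of \citet{bw}. EP contrast this inclusion with self-justification. For $\theta=0$ we need both. The largest self-justified set contains both $z^\dagger$ and $z^*$, so self-justification alone cannot yield convergence. Closure keeps the path away from $z^\dagger$, and self-justification then identifies its limit.

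\appendix
\section{Appendix}

\subsection{Preliminary results}

\begin{proof}[Proof of Lemma~\ref{lem:choice}]
Call the agent's $n$ strategies of rank below $r$ \emph{low}, and the others \emph{high}. High strategies have loss at least $r$. If some low strategy meets a rank of at most $r-3$, its loss is at most $r-1$, and a low strategy is adopted. This has probability $1-x_0^n$. Otherwise, the smallest rank met by a low strategy is $m=r-1+2j$ for some $j\geq0$, and the smallest loss among low strategies is $m+2$. Strategies of rank above $m+1$ have a larger loss. A strategy of rank at most $m+1$ has loss above $m+2$ exactly when it meets a rank of at least $m+2$.

Suppose ties favor the highest rank. The value $m$ occurs with probability $x_j^n-x_{j+1}^n$. A low strategy is then adopted exactly when the $j+1$ strategies $r,r+2,\dots,m+1$ all meet ranks of at least $m+2$, which has probability $x_{j+1}^{j+1}$. If $m=d+1$, rank $m+1$ does not exist. But rank $r$ does, and $x_{j+1}=0$, so the expression remains correct. This proves \eqref{eq:min}.

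Suppose ties are broken uniformly. The smallest loss among \emph{all} strategies equals $m+2$ exactly when two conditions hold. First, the $n+j$ strategies of rank below $m$ meet ranks of at least $m$, and one of them meets $m$. Second, strategy $m+1$, if it exists, meets a rank of at least $m+2$. This event has probability $(x_j^{n+j}-x_{j+1}^{n+j})\tilde x_{j+1}$. Conditional on it, each of the $n+j$ strategies is equally likely to be adopted, and $n$ of them are low. This proves \eqref{eq:unif}.
\end{proof}

The terms with $j=0$ in \eqref{eq:min} and \eqref{eq:unif} coincide, since $r-1\leq d$. We can therefore write
\begin{equation}\label{eq:D}
f_r=x_0^n(1-x_1)+x_1^{n+1}-D_r ,
\end{equation}
where $D_r\geq0$ collects the terms with $j\geq1$.

\begin{lemma}\label{lem:bounds}
For every $\theta\in[0,1]$, $z\in Z$ and $r\in\{2,\dots,d+1\}$:
\begin{enumerate}[label=(\roman*)]
\item $x_0^n(1-x_1)\leq f_r\leq x_0^n(1-x_1)+x_1^{n+1}\leq x_0^n$.
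\item $f_r\geq x_0^n-\frac{n}{n+1}x_0^{n+1}\geq\frac{1}{n+1}x_0^n$.
\item If $r=2$, or if $r=3$ and $d\geq4$, then $D_r\leq\min\{x_1^3/3,\ x_1^2x_2/2\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I_j(k)=\int_{x_{j+1}}^{x_j}n\,x^{n-1+k}\,dx$, which is nonincreasing in $k$. The $j$th term of either sum is at most $I_j(j+1)$, with one exception. The term of \eqref{eq:unif} with $r-1+2j=d+1$ equals $I_j(j)$, and it has $j\geq1$. Thus every term is at most $I_j(1)$. Summing over $j\geq0$ gives (ii). Summing over $j\geq1$ gives $D_r\leq x_1^{n+1}$, and (i) follows from \eqref{eq:D}.

In case (iii) we have $n=1$ and $r\neq d$, so the exceptional term has $j\geq2$. Every term with $j\geq1$ is then at most $I_j(2)$, which gives $D_r\leq x_1^3/3$. The terms with $j\geq2$ sum to at most $x_2^3/3$. The term with $j=1$ is either $(x_1-x_2)x_2^2$ or $(x_1^2-x_2^2)x_2/2$, and the second expression is at least the first. Hence $D_r\leq(x_1^2-x_2^2)x_2/2+x_2^3/3\leq x_1^2x_2/2$.
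\end{proof}

\begin{lemma}\label{lem:closed}
For $0<\varepsilon\leq1/12$, let
\[
K_\varepsilon=\bigl\{z\in Z:\ z_2\geq6\varepsilon,\ \ 3\varepsilon\leq z_3\leq1-\varepsilon^2,\ \ \tfrac32\varepsilon^2\leq z_4\leq1-\tfrac32\varepsilon^2\bigr\}.
\]
This set is nonempty, compact and convex, and $f(K_\varepsilon)\subseteq K_\varepsilon$. Every state with $z_2>0$ and $z_3,z_4\in(0,1)$ belongs to some $K_\varepsilon$.
\end{lemma}
\begin{proof}
The set contains $(\frac12,\dots,\frac12)$, and only the inclusion needs an argument. Let $z\in K_\varepsilon$. Lemma~\ref{lem:bounds}(ii) gives $f_2\geq\frac12\geq6\varepsilon$, $f_3\geq z_2/2\geq3\varepsilon$ and $f_4\geq z_3^2/3\geq3\varepsilon^2$. Lemma~\ref{lem:bounds}(i) gives
\[
f_3\leq1-z_4(1-z_4)\leq1-\tfrac32\varepsilon^2\bigl(1-\tfrac32\varepsilon^2\bigr)\leq1-\varepsilon^2,
\qquad
f_4\leq(1-\varepsilon^2)^2\leq1-\tfrac32\varepsilon^2 . \qedhere
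\]
\end{proof}

\begin{lemma}\label{lem:contraction}
Let $Q$ be the set of states $z\in Z$ with
\[
0.71\leq z_2\leq0.77,\quad 0.52\leq z_3\leq0.64,\quad 0.27\leq z_4\leq0.41,\quad z_5\leq0.17,\quad z_r\leq0.005\ \ (r\geq6).
\]
Let $\|z\|=\max_r|z_r|/v_r$. For $d\geq4$, the weights are $(v_2,v_3,v_4,v_5)=(65,100,201,170)$ and $v_r=16$ for $r\geq6$. For $d=3$, they are $(v_2,v_3,v_4)=(30,100,135)$. Then
\[
\|f(z)-f(z')\|\leq0.99\,\|z-z'\|\qquad\text{for all } z,z'\in Q .
\]
\end{lemma}
\begin{proof}
Since $Q$ is convex, it suffices to show that $\sum_sv_s|\partial f_r/\partial z_s|\leq0.99\,v_r$ on $Q$ for every $r$.

If $d=3$, then \eqref{eq:three} gives
\[
\Bigl|\frac{\partial f_2}{\partial z_3}\Bigr|\leq0.28,\qquad
\Bigl|\frac{\partial f_3}{\partial z_2}\Bigr|\leq0.73,\qquad
\Bigl|\frac{\partial f_3}{\partial z_4}\Bigr|=|(2-\theta)z_4-z_2|\leq0.5,\qquad
\Bigl|\frac{\partial f_4}{\partial z_3}\Bigr|\leq1.28 .
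\]
The three weighted sums are at most $28$, $89.4$ and $128$, as required.

Now let $d\geq4$. Write $\partial_j$ for the derivative with respect to $x_j$, whenever $x_j$ is a coordinate of the state. Under both rules, $\partial_0f_r=nx_0^{n-1}(1-x_1)$. For $j\geq1$,
\begin{align*}
\partial_jf_r^{\min}&=nx_j^{n-1}\bigl(x_j^j-x_{j+1}^{j+1}\bigr)-jx_j^{j-1}\bigl(x_{j-1}^n-x_j^n\bigr),\\
\partial_jf_r^{\mathrm{unif}}&=nx_j^{n+j-1}\bigl(1-\tilde x_{j+1}\bigr)-\frac{n}{n+j-1}\bigl(x_{j-1}^{n+j-1}-x_j^{n+j-1}\bigr).
\end{align*}
Each is a difference of two nonnegative terms, so
\begin{equation}\label{eq:general}
|\partial_jf_r|\leq\max\bigl\{nx_j^{n+j-1},\ jx_{j-1}^{n+j-1}\bigr\}.
\end{equation}
For $r\in\{2,3\}$ we have $n=1$ and $\tilde x_2=x_2$. Using $2x_2(x_1-x_2)\leq x_1^2/2$, we obtain the sharper bounds
\begin{equation}\label{eq:sharp}
2x_1-x_0-x_1x_2\leq\partial_1f_r\leq2x_1-x_0,\qquad|\partial_2f_r|\leq\max\{x_2^2,\ x_1^2/2\}.
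\end{equation}

If $x_{j-1}\leq0.005$, the right side of \eqref{eq:general} is at most $j(0.005)^j$, because $nx^{n-1}\leq1$ for $x\leq\frac12$. In any row of the Jacobian, all such entries together contribute less than $0.006$. The remaining entries are bounded on $Q$ as follows.
\begin{itemize}
\item For $r=2$, \eqref{eq:sharp} gives $-0.07\leq\partial_1f_2\leq0.28$ and $|\partial_2f_2|\leq0.64^2/2<0.21$. By \eqref{eq:general}, $|\partial_3f_2|\leq3(0.17)^3<0.015$.
\item For $r=3$, $|\partial_0f_3|\leq0.73$. By \eqref{eq:sharp}, $-0.24\leq\partial_1f_3\leq0.11$ and $|\partial_2f_3|\leq0.41^2/2<0.085$.
\item For $r=4$, $|\partial_0f_4|\leq1.28$. By \eqref{eq:general}, $|\partial_1f_4|\leq0.64^2<0.41$ and $|\partial_2f_4|\leq2(0.17)^3<0.01$.
\item For $r=5$, $|\partial_0f_5|\leq0.82$ and $|\partial_1f_5|\leq0.41^2<0.17$.
\item For $r=6$, $|\partial_0f_6|\leq3(0.17)^2<0.09$ and $|\partial_1f_6|\leq0.17^3<0.005$.
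\item For $r\geq7$, $|\partial_0f_r|\leq n(0.005)^{n-1}<0.001$.
\end{itemize}
The table collects these bounds on $|\partial f_r/\partial z_s|$. The column labeled $s\geq6$ bounds their sum over all $s\geq6$.
\begin{center}
\begin{tabular}{lccccccc}
\toprule
 & $s=2$ & $s=3$ & $s=4$ & $s=5$ & $s\geq6$ & weighted sum & $0.99\,v_r$\\
\midrule
$r=2$ & 0 & 0.28 & 0 & 0.21 & 0.03 & 64.18 & 64.35\\
$r=3$ & 0.73 & 0 & 0.24 & 0 & 0.10 & 97.29 & 99.00\\
$r=4$ & 0 & 1.28 & 0 & 0.41 & 0.02 & 198.02 & 198.99\\
$r=5$ & 0 & 0 & 0.82 & 0 & 0.18 & 167.70 & 168.30\\
$r\geq6$ & 0 & 0 & 0 & 0.09 & 0.02 & 15.62 & 15.84\\
\bottomrule
\end{tabular}
\end{center}
In each row, the weighted sum is below $0.99\,v_r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:char}}

\begin{proof}
Let $S$ be self-justified, and write $\lo_r=\min_Sz_r$ and $\hi_r=\max_Sz_r$. Since $S\subseteq\Gamma(S)$,
\begin{equation}\label{eq:range}
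\min_Sf_r\leq\lo_r\leq\hi_r\leq\max_Sf_r\qquad(2\leq r\leq d+1).
\end{equation}
Any bound on $f_r$ over $S$ is thus a bound on $z_r$ over $S$. In particular, Lemma~\ref{lem:bounds}(i) and (ii) give, with $n=\lfloor r/2\rfloor$,
\begin{equation}\label{eq:chain}
\frac{\lo_{r-1}^{\,n}}{n+1}\leq\lo_r\leq\hi_r\leq\hi_{r-1}^{\,n}.
\end{equation}
By induction, $\lo_r>0$ for all $r\leq d+1$. The rest of the proof has five steps. In Steps 2--4, $S$ is assumed to be regular.

\medskip\noindent
\emph{Step 1: Initial lower bounds.}
Suppose $d\geq4$. By \eqref{eq:D} and Lemma~\ref{lem:bounds}(iii),
\[
f_2\geq1-z_3+z_3^2-\tfrac13z_3^3=\tfrac23+\tfrac13(1-z_3)^3 ,
\]
so $\lo_2\geq\frac23$. On $S$ we then have
\[
f_3\geq z_2(1-z_4)+z_4^2-\tfrac13z_4^3\geq\tfrac23\bigl(1-z_4+z_4^2\bigr)\geq\tfrac12 ,
\]
so $\lo_3\geq\frac12$. Lemma~\ref{lem:bounds}(ii) gives $f_4\geq z_3^2-\frac23z_3^3$, which is increasing in $z_3$. Hence $\lo_4\geq\frac16$.

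Suppose $d=3$. By \eqref{eq:three}, $\lo_2\geq\frac34$, and therefore
\begin{equation}\label{eq:d3}
f_3\geq\tfrac34(1-z_4)+\tfrac12z_4^2\qquad\text{on } S .
\end{equation}
The right side is at least $\frac{15}{32}$, so $\lo_3\geq\frac{15}{32}$ and $\lo_4\geq(\frac{15}{32})^2>\frac16$.

In both cases, $\lo_3\geq0.4$ and $\lo_4\geq\frac16$.

\medskip\noindent
\emph{Step 2: A lower bound on $z_4$ yields an upper bound on $z_3$.}
For $\lambda\in[0,1]$, let $g_\lambda(y)=(1-\lambda)(1-y+y^2)+\lambda^2$. We claim that, for every $b\in[0.62,1)$,
\begin{equation}\label{eq:feedback}
\lo_4\geq\lambda\ \text{ and }\ g_\lambda(b)<b\qquad\Longrightarrow\qquad\hi_3<b .
\end{equation}
Suppose instead that $y:=\hi_3\geq b$. Regularity gives $y<1$. On $S$ we have $1-y<0.4\leq z_3\leq y$. Lemma~\ref{lem:bounds}(i) gives $f_2\leq1-z_3+z_3^2$ and $f_4\leq z_3^2$, so
\[
\hi_2\leq1-y+y^2,\qquad\hi_4\leq y^2 .
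\]
It also gives $f_3\leq z_2(1-z_4)+z_4^2$. This bound is nondecreasing in $z_2$ and convex in $z_4\in[\lambda,y^2]$. Evaluating it at the two endpoints and using \eqref{eq:range},
\[
y\leq\max\bigl\{g_\lambda(y),\ 1-y+y^3\bigr\}.
\]
Now $g_\lambda(y)<y$, because $g_\lambda(b)<b$ and $g_\lambda'\leq1$ on $[0,1]$. Also $1-y+y^3<y$, because the difference is $(1-y)(1-y-y^2)$, which is negative on $[0.62,1)$. This contradiction proves \eqref{eq:feedback}.

\medskip\noindent
\emph{Step 3: Every state in $S$ strictly satisfies the inequalities defining $Q$.}
We have $g_{1/6}(0.68)=0.652+\frac1{36}<0.68$. By \eqref{eq:feedback} and \eqref{eq:chain},
\[
\hi_3<0.68,\qquad\hi_4<0.4624,\qquad\hi_5<0.214,\qquad\hi_6<0.01 .
\]
These upper bounds improve the lower bounds. If $d\geq4$, then \eqref{eq:D} and Lemma~\ref{lem:bounds} give in turn, on $S$,
\begin{align*}
f_2&\geq1-z_3+z_3^2-\tfrac12z_3^2z_5\ \geq\ 1-z_3+0.893\,z_3^2\ \geq\ 1-\tfrac{1}{3.572}\ >\ 0.72,\\
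f_3&\geq z_2-(z_2-z_4)z_4-\tfrac12z_4^2z_6\ \geq\ z_2-\tfrac14z_2^2-0.0011\ >\ 0.58,\\
f_4&\geq z_3^2(1-z_5)\ \geq\ 0.58^2\cdot0.786\ >\ \tfrac14 .
\end{align*}
If $d=3$, the right side of \eqref{eq:d3} is decreasing for $z_4\leq\frac34$ and exceeds $\frac12$ at $z_4=0.47$. Hence $\lo_3>\frac12$, and again $\lo_4>\frac14$.

Next, $g_{1/4}(0.64)=0.6397<0.64$. By \eqref{eq:feedback} and \eqref{eq:chain},
\[
\hi_3<0.64,\qquad\hi_4<0.41,\qquad\hi_5<0.17,\qquad\hi_r<0.005\ \ (r\geq6).
\]
Since $0.4\leq z_3\leq0.64$ on $S$, we also have $\hi_2\leq1-0.64+0.64^2<0.77$.

It remains to check the lower bounds in $Q$. If $d\geq4$, we have $\lo_2>0.72$, $\lo_3>0.58$ and $\lo_4\geq0.58^2\cdot0.83>0.27$. If $d=3$, we have $\lo_2\geq\frac34$. Evaluating \eqref{eq:d3} at $z_4=0.41$ gives $\lo_3>0.52$, and so $\lo_4\geq0.52^2>0.27$.

\medskip\noindent
\emph{Step 4: The set $S$ is a singleton.}
In the norm of Lemma~\ref{lem:contraction}, the diameter of $S$ is $\delta=\max_r(\hi_r-\lo_r)/v_r$. Since $S\subseteq Q$, that lemma and \eqref{eq:range} give
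\[
\hi_r-\lo_r\leq\max_Sf_r-\min_Sf_r\leq0.99\,v_r\,\delta\qquad\text{for every } r .
\]
Hence $\delta=0$, and $S$ consists of a single fixed point of $f$ in $Q$. By Lemma~\ref{lem:contraction}, $f$ has at most one fixed point in $Q$. So there is at most one regular self-justified set.

\medskip\noindent
\emph{Step 5: Existence, interiority and regularity.}
By Lemma~\ref{lem:closed} and Brouwer's theorem, $f$ has a fixed point $z^*$ in $K_{1/12}$. The set $\{z^*\}$ is regular and self-justified. Step 3 gives $z_2^*<1$, and \eqref{eq:chain} then gives
\[
1>z_2^*\geq z_3^*>z_4^*>\dots>z_{d+1}^*>0 .
\]
The share $z_r^*-z_{r+2}^*$ of every rank $r$ is therefore positive, so $z^*$ is interior.

Finally, let $\theta>0$ and let $S$ be any self-justified set. Choose $r\in\{2,3\}$ with the same parity as $d$, and let $k$ be the number of strategies of the role that owns rank $r$. The opposing role owns rank $d+1$. At any state in $S$, all $k$ tests meet rank $d+1$ with probability at least $\lo_{d+1}^{\,k}>0$. In that event all strategies tie, and the lowest rank is adopted with probability $\theta/k$. Hence $\hi_r\leq1-\theta\,\lo_{d+1}^{\,k}/k<1$. Since $\hi_3\leq\hi_2$ by \eqref{eq:chain}, we have $\hi_3<1$ in either case. Thus $S$ is regular.
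\end{proof}

\begin{thebibliography}{99}

\bibitem[Arigapudi et al.(2021)]{ahm}
Arigapudi, S., Y. Heller, and I. Milchtaich (2021). Instability of defection in the prisoner's dilemma under best experienced payoff dynamics. \emph{Journal of Economic Theory} 197, 105174.

\bibitem[Basu and Weibull(1991)]{bw}
Basu, K., and J. W. Weibull (1991). Strategy subsets closed under rational behavior. \emph{Economics Letters} 36, 141--146.

\bibitem[Enciso et al.(2006)]{ess}
Enciso, G. A., H. L. Smith, and E. D. Sontag (2006). Nonmonotone systems decomposable into monotone systems with negative feedback. \emph{Journal of Differential Equations} 224, 205--227.

\bibitem[Esponda and Pouzo(2025)]{ep}
Esponda, I., and D. Pouzo (2025). Berk--Nash rationalizability. arXiv preprint.

\bibitem[Frick et al.(2023)]{fii}
Frick, M., R. Iijima, and Y. Ishii (2023). Belief convergence under misspecified learning: A martingale approach. \emph{Review of Economic Studies} 90, 781--814.

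\bibitem[Heidhues et al.(2018)]{hks}
Heidhues, P., B. K\H{o}szegi, and P. Strack (2018). Unrealistic expectations and misguided learning. \emph{Econometrica} 86, 1159--1214.

\bibitem[Izquierdo and Izquierdo(2023)]{ii}
Izquierdo, S. S., and L. R. Izquierdo (2023). Strategy sets closed under payoff sampling. \emph{Games and Economic Behavior} 138, 126--142.

\bibitem[McKelvey and Palfrey(1992)]{mp}
McKelvey, R. D., and T. R. Palfrey (1992). An experimental study of the centipede game. \emph{Econometrica} 60, 803--836.

\bibitem[Milgrom and Roberts(1990)]{mr90}
Milgrom, P., and J. Roberts (1990). Rationalizability, learning, and equilibrium in games with strategic complementarities. \emph{Econometrica} 58, 1255--1277.

\bibitem[Milgrom and Roberts(1991)]{mr91}
Milgrom, P., and J. Roberts (1991). Adaptive and sophisticated learning in normal form games. \emph{Games and Economic Behavior} 3, 82--100.

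\bibitem[Osborne and Rubinstein(1998)]{or}
Osborne, M. J., and A. Rubinstein (1998). Games with procedurally rational players. \emph{American Economic Review} 88, 834--847.

\bibitem[Rosenthal(1981)]{rosenthal}
Rosenthal, R. W. (1981). Games of perfect information, predatory pricing and the chain-store paradox. \emph{Journal of Economic Theory} 25, 92--100.

\bibitem[Sandholm et al.(2019)]{sii19}
Sandholm, W. H., S. S. Izquierdo, and L. R. Izquierdo (2019). Best experienced payoff dynamics and cooperation in the centipede game. \emph{Theoretical Economics} 14, 1347--1385.

\bibitem[Sandholm et al.(2020)]{sii20}
Sandholm, W. H., S. S. Izquierdo, and L. R. Izquierdo (2020). Stability for best experienced payoff dynamics. \emph{Journal of Economic Theory} 185, 104957.

\bibitem[Sethi(2000)]{sethi}
Sethi, R. (2000). Stability of equilibria in games with procedurally rational players. \emph{Games and Economic Behavior} 32, 85--104.

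\end{thebibliography}
\end{document}
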